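# A short proof of the existence of one-scale H-distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonić and Erceg constructed one-scale H-distributions using an $L^p$ commutation lemma and a Schwartz kernel theorem for distributions of anisotropic order. We give a direct proof that uses no kernel theorem, no previously known commutation lemma and no interpolation argument. Its main external tools are the theorems of Mihlin and Rellich. The key observation is that the limiting bilinear form satisfies an $L^1$ estimate with respect to a defect measure, so it extends to functions of both variables by the triangle inequality. The same proof lowers the order in the frequency variable from $d(\lfloor d/2\rfloor+3)$ to $\lfloor d/2\rfloor+1$.

## 1. The theorem and its history

### Notation

Throughout, $\Omega\subseteq\mathbb R^d$ is open, $1<p<\infty$, $1/p+1/p'=1$, and
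$$m=\lfloor d/2\rfloor+1 .$$
Functions with compact support in $\Omega$ are extended by zero. We write $\hat w(\xi)=\int e^{-2\pi i x\cdot\xi}w(x)\,dx$, and $b(D)w=(b\hat w)^\vee$ for a Fourier multiplier. The adjoint of $b(D)$ is $\bar b(D)$. By rescaling, the $L^p$ operator norm of $b(\omega D)$ does not depend on $\omega>0$.

Let $K=[0,1]\times S^{d-1}$. We identify $\mathbb R^d\setminus\{0\}$ with the interior of $K$ through
$$t=\frac{|\xi|}{1+|\xi|},\qquad \theta=\frac{\xi}{|\xi|}.$$
Thus $K$ is obtained by adding one sphere at the origin and one at infinity.

This is the manifold $\mathrm K_{0,\infty}(\mathbb R^d)$ of [1], with the same smooth structure. Indeed, in our coordinates the compactifying map of [1] is $(\cos\gamma(t),\theta\sin\gamma(t))$, where $\gamma(t)\in(0,\pi/2]$ is the polar angle of $(1-t,\;t+r_0(1-t))$ and $r_0>0$ is fixed. Since $\gamma'>0$ on $[0,1]$, this map is a diffeomorphism onto the closed spherical zone used there.

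For an integer $k\ge0$, the space $C^k(K)$ is a separable Banach space in which $C^\infty(K)$ is dense. The test space $C_c^{0,k}(\Omega\times K)$ consists of the compactly supported functions whose derivatives of order at most $k$ in the second variable are jointly continuous. By uniform continuity, it equals $C_c(\Omega;C^k(K))$. Its dual $\mathcal D'_{0,k}(\Omega\times K)$ consists of the linear functionals $\nu$ such that, for each compact $Q\subset\Omega$,
$$|\langle\nu,a\rangle|\le C_Q\sup_x\|a(x,\cdot)\|_{C^k(K)}\qquad\text{whenever }\operatorname{supp}a\subseteq Q\times K .$$

### The known result

The following is the main theorem of [1] (Theorem 4.1 there).

**Theorem A (Antonić–Erceg).** *Let $u_n\rightharpoonup0$ in $L^p_{\rm loc}(\Omega)$, let $(v_n)$ be bounded in $L^q_{\rm loc}(\Omega)$ for some $q\ge p'$, and let $\omega_n\to0^+$. Put $\kappa=d(\lfloor d/2\rfloor+3)$. There are a subsequence, not relabelled, and $\nu\in\mathcal D'_{0,\kappa}(\Omega\times K)$ such that*
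$$
\begin{aligned}
\langle\nu,\varphi_1\bar\varphi_2\otimes\psi\rangle
&=\lim_n\int \psi(\omega_nD)(\varphi_1u_n)\,\overline{\varphi_2v_n}\,dx\\
&=\lim_n\int \varphi_1u_n\,\overline{\bar\psi(\omega_nD)(\varphi_2v_n)}\,dx
\end{aligned}\tag{1}
$$
*for all $\varphi_1,\varphi_2\in C_c(\Omega)$ and $\psi\in C^\kappa(K)$. For $p=2$, $\nu$ is the one-scale H-measure of the two subsequences with characteristic length $(\omega_n)$.*

The functional $\nu$ is called a *one-scale H-distribution*. It generalises the H-measures of Tartar [13] and Gérard [7], Tartar's one-scale H-measures [14, 2], and the H-distributions of Antonić and Mitrović [4].

The proof in [1] is the only one I know of. Besides a diagonal argument, it has three ingredients.

1. **Mihlin estimates** for symbols in $C^m(K)$, obtained from the Faà di Bruno formula [1, §§2.2–2.3].
2. **An $L^p$ commutation lemma** [1, §2.4]. It is deduced from two $L^2$ commutation lemmas of Tartar, Krasnosel'skij's interpolation theorem for compact operators, and the Riesz–Thorin theorem.
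3. **The anisotropic kernel theorem**, which is the central result of Antonić, Erceg and Mišur [3]. It is transferred to manifolds with boundary by a Seeley extension operator [1, §3]. This step raises the order from $m$ to $\kappa=d(m+2)$.

The recent papers [5, 12] on H-distributions also work in the framework of [3].

### What is new

We replace the first ingredient by a short computation, the second by one commutator identity and Rellich's theorem, and the third by the triangle inequality for simple functions.

The proof loses no derivatives. To state what it gives, consider the multiplier estimate
$$\|\psi(D)\|_{L^p\to L^p}\le M\|\psi\|_{C^k(K)}\qquad(\psi\in C^k(K)).\tag{$\mathrm M_k$}$$
It holds for $k=m$ and every $p$, by Lemma 1 below. It holds for $k=0$ and $p=2$, by Plancherel's theorem.

**Theorem B.** *Let $k\ge0$ be an integer for which $(\mathrm M_k)$ holds, for example $k=m$. Let $u_n\rightharpoonup0$ in $L^p_{\rm loc}(\Omega)$, let $(v_n)$ be bounded in $L^{p'}_{\rm loc}(\Omega)$, and let $\omega_n>0$ be arbitrary. Along a subsequence, the measures $(|u_n|^p+|v_n|^{p'})\,dx$ converge vaguely to a Radon measure $\mu$, and there is a unique $\nu\in\mathcal D'_{0,k}(\Omega\times K)$ satisfying (1) for all $\varphi_1,\varphi_2\in C_c(\Omega)$ and $\psi\in C^k(K)$. Moreover,*
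$$|\langle\nu,a\rangle|\le M\int_\Omega\|a(x,\cdot)\|_{C^k(K)}\,d\mu(x)\qquad\big(a\in C_c^{0,k}(\Omega\times K)\big).\tag{2}$$

In [1, §4.2] the order $(0,m)$ was found for a concentration example, but it was not obtained in general. Sections 2 and 3 contain the complete proofs of Theorems A and B. Section 4, which is not needed for them, discusses the optimal order.

### Related ideas

The diagonal argument, and the reduction from a trilinear to a bilinear form, follow [13, 1]. The fact that a commutator gains one derivative is familiar from pseudodifferential calculus. Step 4 below is the elementary argument behind Grothendieck's identity $L^1(\mu)\widehat\otimes_\pi X=L^1(\mu;X)$.

Lazar and Mitrović [10, 11] extended H-distributions without a characteristic length to Bochner spaces over Lebesgue measure. Their argument combines commutation with Hölder's inequality on disjoint sets, and assumes $q>p'$. Using the defect measure $\mu$ lets us include $q=p'$, where concentrations matter. A splitting of a test function into powers $1/p$ and $1/p'$, as in Step 3, appears for $\psi=1$ in the proof of [5, Theorem 2].

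## 2. Two computations with symbols

We use two classical theorems.

**Mihlin's theorem** [8, Theorem 6.2.7]. *If $b\in C^m(\mathbb R^d\setminus\{0\})$ and $|\xi|^{|\alpha|}|\partial^\alpha b(\xi)|\le A$ for $|\alpha|\le m$, then $\|b(D)\|_{L^r\to L^r}\le C_{d,r}A$ for $1<r<\infty$.*

**Rellich's theorem.** *For a ball $U$ and $1<r<\infty$, the embedding $W^{1,r}(U)\subset L^r(U)$ is compact.*

**Lemma 1.** *For $\psi\in C^k(K)$ and $|\alpha|\le k$,*
$$|\xi|^{|\alpha|}|\partial^\alpha\psi(\xi)|\le C_{d,k}\|\psi\|_{C^k(K)}.\tag{3}$$
*Consequently $(\mathrm M_m)$ holds for every $p\in(1,\infty)$. Also, each operator $\xi_l\partial_j$ maps $C^\infty(K)$ into itself.*

*Proof.* The vector field $V_j=|\xi|\partial_j$ extends smoothly to $K$, because
$$V_jt=t(1-t)\theta_j,\qquad V_j\theta_l=\delta_{jl}-\theta_j\theta_l .$$
Hence so does $\xi_l\partial_j=\theta_lV_j$. The product rule gives
$$|\xi|^{|\alpha|+1}\partial_j\partial^\alpha\psi=(V_j-|\alpha|\theta_j)\big(|\xi|^{|\alpha|}\partial^\alpha\psi\big).$$
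By induction, $|\xi|^{|\alpha|}\partial^\alpha$ is a differential operator of order $|\alpha|$ with smooth coefficients on the compact manifold $K$. This proves (3), and Mihlin's theorem gives $(\mathrm M_m)$. ∎

**Lemma 2.** *Let $\psi\in C^\infty(K)$ and $\omega>0$. Let $w\in L^r(\mathbb R^d)$ have compact support, where $1<r<\infty$. Then $z=x_j\,\psi(\omega D)w-\psi(\omega D)(x_jw)$ satisfies*
$$\partial_lz=-(\xi_l\partial_j\psi)(\omega D)\,w.\tag{4}$$
*In particular, $\|\nabla z\|_r\le C\|w\|_r$, with $C$ independent of $\omega$ and $w$.*

*Proof.* All the multipliers involved are bounded on $L^r$, uniformly in $\omega$, by Lemma 1. So it suffices to prove (4), and by mollification we may assume $w\in C_c^\infty(\mathbb R^d)$.

Put $b=\psi(\omega\,\cdot)$. In the sense of distributions,
$$\hat z=\frac{i}{2\pi}\big(\partial_j(b\hat w)-b\,\partial_j\hat w\big)=\frac{i}{2\pi}(\partial_jb)\,\hat w,
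\qquad\text{so}\qquad
\widehat{\partial_lz}=-(\xi_l\partial_jb)\,\hat w .$$
The function $\xi_lb$ is continuous at the origin and has bounded gradient elsewhere, so it is Lipschitz on $\mathbb R^d$. Therefore the distribution $\xi_l\partial_jb=\partial_j(\xi_lb)-\delta_{jl}b$ has no singular part at the origin. It equals the bounded function $(\xi_l\partial_j\psi)(\omega\,\cdot)$, which gives (4). ∎

## 3. The existence proof

### Proof of Theorem B

Write $X=C^k(K)$. The two integrals in (1) are equal for each $n$ by taking adjoints, so we consider only the first.

**Step 1: passing to the limit.** For $f,g\in C_c(\Omega)$ and $\psi\in X$, set
$$T_n(f,g,\psi)=\int\psi(\omega_nD)(fu_n)\;g\,\bar v_n\,dx .$$
By Hölder's inequality and $(\mathrm M_k)$,
$$|T_n(f,g,\psi)|\le M\|\psi\|_X\,\|fu_n\|_p\,\|gv_n\|_{p'}.$$
For $f,g$ supported in a fixed compact set, the $T_n$ are therefore uniformly bounded trilinear forms on separable Banach spaces. Likewise, the measures $(|u_n|^p+|v_n|^{p'})\,dx$ are uniformly bounded on each compact set.

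A diagonal argument over an exhaustion of $\Omega$ gives a subsequence along which these measures converge vaguely to some $\mu$, and $T_n$ converges pointwise to a trilinear form $T$. In the limit,
$$|T(f,g,\psi)|\le M\|\psi\|_X\,\|f\|_{L^p(\mu)}\,\|g\|_{L^{p'}(\mu)}.\tag{5}$$

**Step 2: moving a factor across.** We claim that
$$T(hf,g,\psi)=T(f,hg,\psi)\qquad\text{for all }h\in C(\Omega).\tag{6}$$
By (5) and density, we may assume $\psi\in C^\infty(K)$. By (5) and the Weierstrass theorem on $\operatorname{supp}f\cup\operatorname{supp}g$, we may assume that $h$ is a polynomial. Since $f$ and $g$ are arbitrary, linearity and iteration reduce the claim to $h=x_j$.

Put $w_n=\bar g v_n$. Taking adjoints gives
$$T_n(x_jf,g,\psi)-T_n(f,x_jg,\psi)=\int fu_n\,\bar z_n\,dx,$$
where
$$z_n=x_j\,\bar\psi(\omega_nD)w_n-\bar\psi(\omega_nD)(x_jw_n).$$
Let $U$ be a ball containing $\operatorname{supp}f$. Both $(w_n)$ and $(x_jw_n)$ are bounded in $L^{p'}(\mathbb R^d)$. Hence $(z_n)$ is bounded in $L^{p'}(U)$ by Lemma 1, and so is $(\nabla z_n)$ by Lemma 2. By Rellich's theorem, $(z_n)$ is precompact in $L^{p'}(U)$. Since $fu_n\rightharpoonup0$ in $L^p(U)$, the integral tends to zero. This proves (6).

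**Step 3: an $L^1$ estimate.** If $\chi\in C_c(\Omega)$ equals $1$ on $\operatorname{supp}g$, then (6) gives
$$T(f,g,\psi)=T(f,g\chi,\psi)=T(fg,\chi,\psi).$$
One cutoff $\chi$ serves for any finite collection of functions. It follows that
$$T(f,g,\psi)=B(fg,\psi)$$
for a well-defined bilinear form $B$ on $C_c(\Omega)\times X$.

We may now estimate $B(\varphi,\psi)$ using any factorisation $\varphi=fg$. Choose
$$g=|\varphi|^{1/p'},\qquad f=\varphi/g,$$
with $f=0$ where $\varphi=0$. Then $|f|^p=|g|^{p'}=|\varphi|$, so both functions belong to $C_c(\Omega)$. Inequality (5) becomes
$$|B(\varphi,\psi)|\le M\,\|\varphi\|_{L^1(\mu)}\,\|\psi\|_X.\tag{7}$$
Since $C_c(\Omega)$ is dense in $L^1(\mu)$, the form $B$ extends to $L^1(\mu)\times X$ with the same bound.

**Step 4: functions of both variables.** Let $a=\sum_i\mathbf 1_{E_i}\otimes\psi_i$ be an $X$-valued simple function, where the $E_i$ are finitely many disjoint Borel sets of finite $\mu$-measure. Define
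$$\langle\nu,a\rangle=\sum_iB(\mathbf 1_{E_i},\psi_i).$$
Passing to common refinements shows that this is well defined and linear in $a$. By (7),
$$|\langle\nu,a\rangle|\le M\sum_i\mu(E_i)\|\psi_i\|_X=M\int\|a(x)\|_X\,d\mu(x).$$
Simple functions are dense in the Bochner space $L^1(\mu;X)$, so $\nu$ extends to that space with the same bound. Restricting to $C_c(\Omega;X)$ gives (2). As $\mu$ is finite on compact sets, $\nu\in\mathcal D'_{0,k}(\Omega\times K)$.

The identity $\langle\nu,\varphi\otimes\psi\rangle=B(\varphi,\psi)$ holds for simple $\varphi$, and hence for all $\varphi\in L^1(\mu)$. In particular,
$$\langle\nu,\varphi_1\bar\varphi_2\otimes\psi\rangle=T(\varphi_1,\bar\varphi_2,\psi),$$
which is (1).

Finally, every $a\in C_c(\Omega;X)$ is a uniform limit of finite sums $\sum_i\rho_i\otimes a(x_i)$ supported in a fixed compact set. Here $(\rho_i)$ is a fine partition of unity on $\operatorname{supp}a$, and $x_i\in\operatorname{supp}\rho_i$. So (1) determines $\nu$ uniquely. ∎

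### Proof of Theorem A

A sequence bounded in $L^q_{\rm loc}$, with $q\ge p'$, is bounded in $L^{p'}_{\rm loc}$. Apply Theorem B with $k=m$, as Lemma 1 permits. Since $m\le\kappa$, restricting $\nu$ to $C_c^{0,\kappa}(\Omega\times K)$ gives the required distribution.

If $p=2$, apply Theorem B with $k=0$ instead. Then $\nu$ is a Radon measure on $\Omega\times K$. By Plancherel's theorem, (1) reads
$$\langle\nu,\varphi_1\bar\varphi_2\otimes\psi\rangle=\lim_n\int\widehat{\varphi_1u_n}(\xi)\,\overline{\widehat{\varphi_2v_n}(\xi)}\,\psi(\omega_n\xi)\,d\xi\qquad(\psi\in C(K)).$$
This is the formula defining the one-scale H-measure of the pair. ∎

One-scale H-measures are often defined only for weakly null sequences, but this makes no difference here. On a subsequence $v_n\rightharpoonup v$, and replacing $v_n$ by $v_n-v$ leaves the last limit unchanged. Indeed, $\bar\psi(\omega_nD)(\varphi_2v)$ converges strongly in $L^2$ by dominated convergence, while $\varphi_1u_n\rightharpoonup0$.

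## 4. Complement: the optimal order

Because Theorem B loses no derivatives, a sharper multiplier theorem immediately gives a sharper order. Put
$$s_p=d\,\Big|\frac1p-\frac12\Big|.$$

**Proposition C.** *Let $k\ge0$ be an integer.*

1. *If $k>s_p$, every one-scale H-distribution of an $L^p$–$L^{p'}$ pair belongs to $\mathcal D'_{0,k}$.*
2. *If $k<s_p$, some one-scale H-distribution of an $L^p$–$L^{p'}$ pair on $\mathbb R^d$ does not belong to $\mathcal D'_{0,k}$.*

*Proof.* (1) It suffices to prove $(\mathrm M_k)$. We can then apply Theorem B to the defining subsequence and use uniqueness.

For $k\ge m$, Lemma 1 applies. For $s_p<k\le d/2$, we use the Calderón–Torchinsky theorem [6]; see also [9]. Let $\Phi$ be smooth and supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\Phi(2^{-j}\xi)=1$ for $\xi\ne0$. The theorem states that, if $s_p<s\le d/2$ and $d/s<r<\infty$, then
$$\|b(D)\|_{L^p\to L^p}\le C\sup_{j\in\mathbb Z}\|\Phi\,b(2^j\cdot)\|_{W^{s,r}} .$$
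Take $s=k$, $r=d+1$ and $b=\psi$. By (3), the right-hand side is at most $C\|\psi\|_{C^k(K)}$.

(2) We use the concentrating sequences of [1, §4.2]. For $u\in L^p(\mathbb R^d)$, $v\in L^{p'}(\mathbb R^d)$ and $\omega_n\to0^+$, put
$$u_n=\omega_n^{-d/p}u(\cdot/\omega_n),\qquad v_n=\omega_n^{-d/p'}v(\cdot/\omega_n).$$
These sequences are weakly null in $L^p$ and $L^{p'}$, respectively. Rescaling and dominated convergence in (1) give
$$\langle\nu,\varphi\otimes\psi\rangle=\varphi(0)\int(\psi(D)u)\,\bar v\,dx .$$

Suppose that $\nu\in\mathcal D'_{0,k}$ for every choice of $u$ and $v$. Two applications of the uniform boundedness principle give the estimate $(\mathrm M_k)$ for smooth $\psi$. By duality, it also holds with $p$ replaced by $r=\max(p,p')$.

We test this estimate on the classical Schrödinger multipliers. Fix $0\ne\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$. For $\lambda\ge1$, define $\psi_\lambda$ and $w_\lambda$ by
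$$\psi_\lambda(\xi)=\eta(\xi)e^{i\lambda|\xi|^2},\qquad \widehat{w_\lambda}=\overline{\psi_\lambda}.$$
Then $\|\psi_\lambda\|_{C^k(K)}\le C\lambda^k$ and $\|w_\lambda\|_2=\|\eta\|_2$.

The function $w_\lambda$ is the convolution of a fixed Schwartz function with $(e^{-i\lambda|\xi|^2})^\vee$, which has constant modulus $(\pi/\lambda)^{d/2}$. Thus $\|w_\lambda\|_\infty\le C\lambda^{-d/2}$, and
$$\|w_\lambda\|_r\le\|w_\lambda\|_2^{2/r}\|w_\lambda\|_\infty^{1-2/r}\le C\lambda^{-s_p}.$$
Consequently,
$$0<\big\|(|\eta|^2)^\vee\big\|_r=\|\psi_\lambda(D)w_\lambda\|_r\le C\lambda^{k-s_p}\qquad(\lambda\ge1).$$
This forces $k\ge s_p$, a contradiction. ∎

Thus the least integer order valid for all $L^p$–$L^{p'}$ pairs is $\lceil s_p\rceil$ when $s_p$ is not an integer, and it is $0$ when $p=2$. When $s_p$ is a positive integer, it is $s_p$ or $s_p+1$; we do not decide which.
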